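\documentclass[reprint,aps,pra,twocolumn]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ob}{{\mathcal O}}
\newcommand{\Neg}{{\mathcal N}}

\begin{document}

\title{Model-independent bounds on entanglement via a classical mediator\\
and a third type of hybrid quantum-classical system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider all hybrid quantum-classical theories in which joint probabilities are non-negative and the averages of classical and quantum observables obey the Ehrenfest relations. The dynamics may be nonlinear and may involve hidden variables. We show that, in any such theory, a point-like classical system coupled to a pure quantum state follows the mean-field equations. Moreover, the correlations that a classical mediator creates between two quantum systems in a pure product state are bounded by a multiple of its initial phase space variance. For two qubits we find the optimal constants: a mediator that entangles as efficiently as a quantum one must have $\Delta q\,\Delta p\ge\hbar/2$, and $\Delta q\,\Delta p\ge\hbar$ if the theory is smooth and Hamiltonian. The two known types of ensemble models, on configuration space and on phase space (hybrid van Hove theory), violate our bounds for every regular state of the mediator. We then construct a third, inequivalent type. It is Hamiltonian, positive, strongly separable and Galilean invariant, it generates entanglement, and it shows that the constants cannot be improved.
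\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

A theory that couples a classical system to a quantum system has to decide which properties of each sector survive the interaction. Many choices have been explored, and they lead to different predictions (see \cite{Terno} for a review). One prediction has received particular attention because of proposed tests of the quantum nature of gravity \cite{Bose,MV}: can two quantum systems become entangled if each interacts only with a classical mediator?

Berm\'udez Manjarres, Reginatto and Ulbricht \cite{BRU} compared three hybrid models whose classical observables reproduce the Poisson algebra. They found two inequivalent types. One is the theory of ensembles on configuration space \cite{HR16}. The other is the theory of ensembles on phase space or, equivalently, a Hilbert space theory built on van Hove operators \cite{vH,BGT,RBU25}. Both types generate entanglement \cite{HR18,UBR26}. The same authors have since explained why the existing no-go theorems do not apply \cite{RBU26}. These theorems assume (1) commuting classical operators \cite{MV}, (2) local operations and classical communication \cite{Bose}, (3) a generalized probabilistic theory \cite{Galley}, or (4) a product algebra of observables \cite{CS}. The answer has therefore been regarded as model dependent.

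There are other general restrictions on hybrid dynamics. The conflict between positivity and quantum back-reaction was discussed by Boucher and Traschen \cite{BT}, and by Caro and Salcedo for ground states \cite{CS}. For linear, completely positive dynamics, back-reaction requires decoherence and diffusion \cite{OSSW}. Camalet obtained strong restrictions from a no-signaling condition equivalent to convex-linearity \cite{Camalet}. Among nonlinear models, Struyve excluded entanglement for those with an additively separable potential \cite{Struyve}. None of these results bounds the entanglement in a general nonlinear theory.

Our goal is to replace the comparison of individual models by statements about a whole class of theories. We assume two conditions on expectation values, positivity and the Ehrenfest relations. We assume neither linearity nor any of (1)--(4), and we leave the space of states unspecified. This is enough to bound the entanglement, with optimal constants in the case of qubits. The bounds show that neither of the two types of Ref.~\cite{BRU} can be reproduced within the class. They also leave room for a third type, which we construct.

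The paper is organized as follows. Section \ref{secCond} states the two conditions. In section \ref{secBounds} we derive three bounds from them: on the deviation from mean-field motion, on the correlations between two quantum systems, and on the entanglement of two qubits. In section \ref{secTypes} we apply the bounds to the two known types, introduce the third, and compare them. Section \ref{secDisc} discusses the results and their limitations. The longer calculations are given in the appendices.

\section{Two consistency conditions for hybrid systems}\label{secCond}

\subsection{Observables and Hamiltonians}

The classical system has phase space coordinates $z=(q,p)\in\mathbb R^{2n}$, scaled so that $q$ and $p$ have the same units. Its Poisson bracket is $\{F,G\}=\nabla F\cdot J\nabla G$, where $J$ is the standard symplectic matrix. The quantum system has a separable Hilbert space $\mathcal H$. A hybrid observable is a function $\hat F(z)$ whose values are self-adjoint operators. Classical observables $F(z)$ and quantum observables $\hat A$ are special cases.

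We consider Hamiltonians
\begin{equation}
\hat H(z,t)=\hat H_Q+H_C(z,t)+\hat V(z,t).\label{Ham}
\end{equation}
The operator $\hat H_Q$ may be unbounded. We remove it by working in its interaction picture, and take the remaining terms and their gradients to be piecewise strongly continuous in $t$. Each $\hat V(z,t)$ is a bounded operator. We assume that, for all unit vectors $e\in\mathbb R^{2n}$,
\begin{align}
\|e\cdot\nabla\hat V(z,t)\|&\le g(t),\nonumber\\
\|e\cdot[\nabla\hat H(z,t)-\nabla\hat H(z',t)]\|&\le L(t)\,|z-z'|,\label{Lip}
\end{align}
with $g$ and $L$ locally bounded. This covers the Galilean invariant two-particle interactions $V(|q-\hat x|)$ of Ref.~\cite{BRU} whenever the potential and its first two derivatives are bounded. It also covers the oscillator coupled to two spins of Ref.~\cite{UBR26}.

\subsection{Positivity and Ehrenfest relations}

The first condition says that the values of observables are averages over a joint probability distribution.

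\textbf{(P)} \textit{At each time there are a probability measure $\mu_t$ on phase space and density operators $\rho_t(z)$ such that}
\begin{equation}
\langle\hat F\rangle_t=\int\mu_t(dz)\,\Tr[\rho_t(z)\hat F(z)].\label{P}
\end{equation}
We take these objects to be measurable, and the second moments of $\mu_t$ to be locally bounded in $t$. The state of the quantum sector is $\bar\rho_t=\int\mu_t(dz)\rho_t(z)$.

The second condition says that each sector responds to the average force exerted on it.

\textbf{(E)} \textit{For smooth $F$ with bounded second derivatives, and for bounded $\hat A$,}
\begin{equation}
\frac{d\langle F\rangle}{dt}=\langle\{F,\hat H\}\rangle,\qquad
\frac{d\langle\hat A\rangle}{dt}=\frac{1}{i\hbar}\langle[\hat A,\hat H]\rangle.\label{E}
\end{equation}
These equations are meant in integrated form, so the derivatives below exist for almost every $t$. The second one is equivalent to
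\begin{equation}
i\hbar\,\frac{d\bar\rho_t}{dt}=\int\mu_t(dz)\,[\hat V(z,t),\rho_t(z)].\label{Erho}
\end{equation}

We call a family $(\mu_t,\rho_t)$ that satisfies (P) and (E) an \textit{admissible evolution}. Notice that Eqs.~(\ref{E}) do not form a closed system. Nothing is said about how mixed averages such as $\langle F\hat A\rangle$ evolve, and this is where hybrid theories differ. Their evolution may be nonlinear, may have memory, and may depend on variables that do not appear in Eq.~(\ref{P}).

\subsection{Hamiltonian hybrid theories}

In the models of Ref.~\cite{BRU}, the states carry a Poisson bracket, which we write as $\{\cdot,\cdot\}_*$. Observables are represented linearly by functions $\Ob_{\hat F}$ of the state, and $\Ob_{\hat H}$ generates the dynamics. We call a theory of this kind \textit{positive} if $\Ob_{\hat F}$ has the form (\ref{P}) in every state. We call it \textit{covariant} if
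\begin{equation}
\{\Ob_F,\Ob_{\hat G}\}_*=\Ob_{\{F,\hat G\}},\quad
\{\Ob_{\hat A},\Ob_{\hat G}\}_*=\Ob_{[\hat A,\hat G]/i\hbar}\label{cov}
\end{equation}
for all hybrid observables $\hat G$. Covariance means that classical observables generate canonical transformations and quantum observables generate unitary ones. It contains the Lie algebra isomorphisms of both sectors. It also contains strong separability, $\{\Ob_F,\Ob_{\hat A}\}_*=0$.

Setting $\hat G=\hat H$ in Eq.~(\ref{cov}) gives Eq.~(\ref{E}). Thus \textit{the solutions of a positive covariant theory are admissible evolutions}, given the moment condition above. We call the theory \textit{smooth} if its states form a Banach manifold on which the observables and their Hamiltonian vector fields are smooth.

\section{Three bounds for a classical mediator}\label{secBounds}

\subsection{Equations of motion of a point-like classical system}\label{secMF}

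The simplest hybrid dynamics is the mean-field one (see, e.g., \cite{Elze}),
\begin{equation}
\dot z_t=J\langle\psi_t|\nabla\hat H(z_t,t)|\psi_t\rangle,\qquad
i\hbar\dot\psi_t=\hat V(z_t,t)\psi_t.\label{MF}
\end{equation}
By Eq.~(\ref{Lip}), it has a unique global solution for any $z_0$ and any unit vector $\psi_0$. We measure the distance of an admissible evolution from this solution by
\begin{equation}
s(t)^2=\langle|z-z_t|^2\rangle_t,\qquad
r(t)^2=1-\langle\psi_t|\bar\rho_t|\psi_t\rangle.
\end{equation}
\textit{Every admissible evolution satisfies}
\begin{equation}
s(t)^2+2\hbar\,r(t)^2\le e^{2\Lambda(t)}\left[s(0)^2+2\hbar\,r(0)^2\right],\label{rigid}
\end{equation}
\textit{where} $\Lambda(t)=\int_0^t(L+g\sqrt{2/\hbar})\,dt'$.

To show this, we use a functional of the type introduced by Pickl for mean-field limits \cite{Pickl,LP}. The point is that its time derivative can be estimated without knowing the dynamics of the mixed averages. Let $\rho$ be a density operator, $\Pi$ a projector of rank one, and $\hat W$ a bounded self-adjoint operator. With $u^2=1-\Tr\rho\Pi$, we have
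\begin{equation}
\|\rho-\Pi\|_1\le2u,\qquad|\Tr\rho[\Pi,\hat W]|\le2\|\hat W\|\,u.\label{two}
\end{equation}
The first inequality is that of Fuchs and van de Graaf \cite{FvdG}. The second follows from $[\Pi,\hat W]=\Pi\hat W(1-\Pi)-(1-\Pi)\hat W\Pi$ and the Cauchy--Schwarz inequality. We apply them to $\rho=\rho_t(z)$ and $\Pi=|\psi_t\rangle\langle\psi_t|$, for which $\int u^2\,d\mu_t=r^2$.

The first of Eqs.~(\ref{E}), together with Eq.~(\ref{MF}), gives
\begin{align}
\frac{d(s^2)}{dt}&=2\int d\mu_t\,(z-z_t)\cdot J\Big(\Tr\rho\,[\nabla\hat H(z)-\nabla\hat H(z_t)]\nonumber\\
&\qquad\qquad\qquad\qquad+\Tr(\rho-\Pi)\nabla\hat V(z_t)\Big)\nonumber\\
&\le2Ls^2+4gsr.
\end{align}
The second gives
\begin{equation}
\frac{d(r^2)}{dt}=\frac{i}{\hbar}\int d\mu_t\,\Tr\rho\,[\Pi,\hat V(z)-\hat V(z_t)]\le\frac{2g}{\hbar}\,sr.\label{rdot}
\end{equation}
Hence the derivative of $s^2+2\hbar r^2$ is at most $2Ls^2+8gsr$. Since $2\sqrt{2\hbar}\,sr\le s^2+2\hbar r^2$, this is at most $2\dot\Lambda\,(s^2+2\hbar r^2)$. Gronwall's inequality now yields Eq.~(\ref{rigid}).

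In particular, \textit{if the classical system starts at a point and the quantum state is pure, the mean-field solution is the only admissible evolution}.

\subsection{Correlations between two quantum systems}\label{secCorr}

We now let $\mathcal H=\mathcal H_A\otimes\mathcal H_B$, with factors of any dimension, and exclude a direct interaction. That is, $\hat H_Q$ is a sum of local terms and
\begin{equation}
\hat V=\hat V_A(z,t)\otimes1+1\otimes\hat V_B(z,t).
\end{equation}
Let $g_A$ and $g_B$ bound the gradients of the two terms as in Eq.~(\ref{Lip}), and put $g=g_A+g_B$ and $\gamma_X(t)=\int_0^tg_X\,dt'$ for $X=A,B$. Let $s_0^2=\langle|z-\langle z\rangle_0|^2\rangle_0$ be the initial variance of the mediator.

\textit{If $\bar\rho_0$ is a pure product state, every admissible evolution satisfies}
\begin{equation}
\tfrac12\big\|\bar\rho_t-\bar\rho_t^A\otimes\bar\rho_t^B\big\|_1
\le2\sqrt3\;\frac{\gamma_A(t)\gamma_B(t)}{\hbar^2}\,e^{2\Lambda(t)}\,s_0^2.\label{corr}
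\end{equation}
Superscripts denote reduced states. The proof is given in Appendix \ref{appCorr}. The numerical constant does not depend on $n$ or on the dimension of $\mathcal H$.

Equation (\ref{corr}) contains a no-go theorem. Suppose that the spread of the mediator only expresses ignorance of its position in phase space, in the following sense. For every $\delta>0$, the evolution is a mixture of admissible evolutions with the same Hamiltonian, the same pure product state $\bar\rho_0$, and $s_0\le\delta$. Then $\bar\rho_t$ lies within $O(\delta^2)$ of a mixture of product states. The separable states form a closed set, so \textit{$\bar\rho_t$ is separable at all times}. This assumption resembles Salcedo's statistical consistency \cite{Salcedo}, but it concerns the classical variables only. No linearity in the quantum state is required.

\subsection{An uncertainty principle for the mediator}\label{secUnc}

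\subsubsection{Entanglement of two qubits}

Consider two qubits with
\begin{equation}
\hat H=H_C(z,t)+F(z,t)\,\sigma_z^A+G(z,t)\,\sigma_z^B,\label{Hqubit}
\end{equation}
prepared in the state $|{+}{+}\rangle$, in which $\sigma_x^A=\sigma_x^B=1$. We quantify entanglement by the negativity $\Neg$, the absolute value of the sum of the negative eigenvalues of the partial transpose of $\bar\rho$. The state $e^{i\varphi\sigma_z^A\sigma_z^B}|{+}{+}\rangle$ has $\Neg=\frac12|\sin2\varphi|$. Let $\Delta_tF$ be the standard deviation of $F(\cdot,t)$ with respect to $\mu_t$.

\textit{At any coupling strength, every admissible evolution satisfies}
\begin{equation}
\Neg(T)\le\frac{2}{\hbar^2}\int_0^Tdt\,\Delta_tF\int_0^tdt'\,\Delta_{t'}G.\label{neg}
\end{equation}

The derivation has three steps. First, define
\begin{equation}
c=\langle\sigma_+^A\sigma_z^B\rangle,\qquad\sigma_+=\sigma_x+i\sigma_y.
\end{equation}
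Up to a local unitary, partial transposition is the map that reverses the sign of $\sigma_z^B$ in the Pauli expansion of $\bar\rho$. The averages $\langle\sigma_z^B\rangle$ and $\langle\sigma_z^A\sigma_z^B\rangle$ are conserved and vanish. The map therefore sends $\bar\rho$ to
\begin{equation}
\bar\rho-\tfrac12\left[(\mathrm{Re}\,c)\,\sigma_x^A+(\mathrm{Im}\,c)\,\sigma_y^A\right]\sigma_z^B,
\end{equation}
whose eigenvalues are at least $-|c|/2$. The partial transpose of a two-qubit state has at most one negative eigenvalue \cite{STV}, so
\begin{equation}
\Neg\le|c|/2.\label{Nc}
\end{equation}

Second, we pass to a frame in which $\langle F\rangle_t=\langle G\rangle_t=0$, by rotating each qubit about its $z$ axis. This does not change $\Neg$. Let $\xi=\langle\sigma_x^B\rangle$, and let $\hat\Sigma$ be any Hermitian unitary operator that anticommutes with $\sigma_x^B$. Every density operator obeys $(\Tr\rho\hat\Sigma)^2+(\Tr\rho\,\sigma_x^B)^2\le1$. Condition (P) and the Cauchy--Schwarz inequality then give
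\begin{equation}
|\langle K\hat\Sigma\rangle|\le\langle K^2\rangle^{1/2}\sqrt{1-\xi^2}\label{anti}
\end{equation}
for any real function $K(z)$.

Third, condition (E) gives
\begin{equation}
\dot\xi=-\frac2\hbar\langle G\sigma_y^B\rangle,\qquad
\dot c=\frac{2i}{\hbar}\langle F\sigma_+^A\sigma_z^B\rangle.\label{xic}
\end{equation}
Equation (\ref{anti}) with $\hat\Sigma=\sigma_y^B$ shows that the derivative of $1-\xi^2$ is at most $(4/\hbar)\Delta_tG\sqrt{1-\xi^2}$. Since $\xi(0)=1$, it follows that
\begin{equation}
\sqrt{1-\xi(t)^2}\le\frac2\hbar\int_0^tdt'\,\Delta_{t'}G.
\end{equation}
Equation (\ref{anti}) with $\hat\Sigma=(\cos\vartheta\,\sigma_x^A+\sin\vartheta\,\sigma_y^A)\sigma_z^B$, maximized over $\vartheta$, gives $|\dot c|\le(2/\hbar)\Delta_tF\sqrt{1-\xi^2}$. Integrating from $c(0)=0$ and using Eq.~(\ref{Nc}), we obtain Eq.~(\ref{neg}).

\subsubsection{A loop in phase space}

To compare theories we use four consecutive pulses of unit duration. Their Hamiltonians are
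\begin{equation}
\epsilon F\sigma_z^A,\quad\epsilon G\sigma_z^B,\quad-\epsilon F\sigma_z^A,\quad-\epsilon G\sigma_z^B,\label{loop}
\end{equation}
where $F$ and $G$ are either linear or smooth with compact support. For a quantum mediator with $F=q$ and $G=p$, this is the familiar geometric phase gate \cite{MSJ,SM}, which gives
\begin{equation}
\Neg=\tfrac12|\sin(2\epsilon^2/\hbar)|.\label{Nquant}
\end{equation}

For the sequence (\ref{loop}), the double integral in Eq.~(\ref{neg}) receives a contribution only when $t$ lies in the third pulse and $t'$ in the second. By (E), the standard deviations tend to their initial values $\Delta F$ and $\Delta G$ as $\epsilon\to0$ with $\mu_0$ fixed. Thus \textit{admissible evolutions satisfy}
\begin{equation}
\Neg\le\frac{2\epsilon^2}{\hbar^2}\,\Delta F\,\Delta G+o(\epsilon^2).\label{loop2}
\end{equation}
\textit{In a smooth, positive and covariant Hamiltonian theory, the stronger bound}
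\begin{equation}
\Neg\le\frac{\epsilon^2}{\hbar^2}\,\Delta F\,\Delta G+O(\epsilon^3)\label{loop1}
\end{equation}
\textit{holds.} This is proved in Appendix \ref{appSmooth}. We show in section \ref{secNewEnt} that neither constant can be lowered.

Comparison with Eq.~(\ref{Nquant}) leads to an uncertainty principle. \textit{A mediator that reproduces the quantum entanglement to order $\epsilon^2$ must have}
\begin{equation}
\Delta q\,\Delta p\ge\hbar/2,\label{Heis}
\end{equation}
\textit{and $\Delta q\,\Delta p\ge\hbar$ in the smooth Hamiltonian case.} It was observed in Ref.~\cite{BRU} that the usual derivation of the uncertainty relation fails for classical observables, because they have no product algebra. The derivation above does not use one. The idea that a system inherits uncertainties from a quantum partner goes back to DeWitt \cite{DeWitt}, and Eq.~(\ref{Heis}) is analogous to the noise constraint on linear quantum detectors \cite{Clerk}. The factor of two in the smooth case recalls the bound for joint measurements \cite{AK}.

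\section{Three types of hybrid systems}\label{secTypes}

\subsection{Hybrid models in Hilbert space and on configuration space}\label{secOld}

\subsubsection{Observables and equations of motion}

In the Hilbert space model, which is equivalent to that of ensembles on phase space \cite{BRU}, the mediator has a wavefunction $\phi(q,p)$. The observable $F\hat A$ is represented by $\hat\Ob_F\otimes\hat A$, where
\begin{equation}
\hat\Ob_F\,\phi=(F-p\cdot\nabla_pF)\,\phi+i\hbar\{F,\phi\}
\end{equation}
and $[\hat\Ob_F,\hat\Ob_G]=i\hbar\hat\Ob_{\{F,G\}}$. We write $\Ob_F=\langle\phi|\hat\Ob_F|\phi\rangle$, and call the state \textit{regular} if $\phi$ is a Schwartz function.

In the model of ensembles on configuration space \cite{HR16}, the mediator is described by a density $P(q)$ and an action $S(q)$, and $\Ob_F=\int dq\,PF(q,\nabla S)$. We call the state \textit{regular} if $\sqrt P$ and $S$ are smooth. The configurations of the qubits are the eigenvalues $a,b=\pm1$ of $\sigma_z^A$ and $\sigma_z^B$. Under Eq.~(\ref{Hqubit}), each branch $(a,b)$ evolves as a classical ensemble with Hamiltonian $H_C+aF+bG$. Quantum observables are evaluated with the wavefunction $\phi=\sqrt P\,e^{iS/\hbar}$.

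\subsubsection{Entanglement}

For $F=q$ and $G=p$, the loop multiplies each branch by $e^{iab\epsilon^2/\hbar}$ in both models. Both therefore give Eq.~(\ref{Nquant}) exactly, whatever the state of the mediator. In particular, the entanglement persists as the mediator is localized, which Eq.~(\ref{corr}) forbids for admissible evolutions.

The same happens for the oscillator of Ref.~\cite{UBR26}, with mass $m$, frequency $\omega$ and coupling $g_0q(\sigma_z^A+\sigma_z^B)/2$. The van Hove propagator transports $\phi$ along classical orbits and multiplies it by $\exp(i\int\mathcal L\,dt/\hbar)$, where $\mathcal L$ is the Lagrangian. After one period all orbits close, and branch $(a,b)$ has acquired the phase $\pi g_0^2(1+ab)/(2m\omega^3\hbar)$. For a product initial state, this does not depend on the width of $\phi$.

One might hope that the conflict disappears for broad states. It does not. As shown in Appendix \ref{appOld}, for every regular state and all smooth $F$, $G$ with compact support, both models give
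\begin{equation}
\Neg=\frac{\epsilon^2}{\hbar}\,\big|\Ob_{\{F,G\}}\big|+O(\epsilon^3).\label{PB}
\end{equation}
On the other hand, a standard deviation never exceeds the supremum norm. Hence Eq.~(\ref{neg}) gives
\begin{equation}
\Neg\le2\epsilon^2\|F\|_\infty\|G\|_\infty/\hbar^2\label{sup}
\end{equation}
for every admissible evolution and every $\mu_0$.

Choose a smooth $f$ with compact support such that $\Ob_{\partial f/\partial p_1}\neq0$; Appendix \ref{appOld} shows that one exists. Choose also a smooth cutoff $0\le\chi\le1$ with compact support that equals one near the support of $f$. The pairs
\begin{align}
F_1&=f\cos kq_1,&G_1&=\chi\sin kq_1,\nonumber\\
F_2&=f\sin kq_1,&G_2&=-\chi\cos kq_1
\end{align}
satisfy $\{F_1,G_1\}+\{F_2,G_2\}=-k\,\partial f/\partial p_1$. For one of them, therefore, $|\Ob_{\{F,G\}}|\ge k|\Ob_{\partial f/\partial p_1}|/2$. This grows without limit with $k$, while the right side of Eq.~(\ref{sup}) stays below $2\epsilon^2\|f\|_\infty/\hbar^2$.

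We conclude that, \textit{for every regular state of either model and every number $C$, there are couplings $F$, $G$ such that, for all small $\epsilon>0$, the predicted negativity exceeds $C$ times that of any admissible evolution}. This statement refers only to the state of the qubits. It does not depend on which classical density one assigns to the mediator.

\subsection{A positive and covariant hybrid model}\label{secNew}

The bounds allow entanglement when the spread of the mediator is not mere ignorance. We now show that this possibility is realized.

\subsubsection{States, observables and ensemble averages}

A state consists of $N$ points $z_1,\dots,z_N$ in phase space, each of weight $1/N$, and a unit vector $\Psi\in\mathcal H\otimes\mathbb C^2$, defined up to a phase. The factor $\mathbb C^2$ is an internal variable of the mediator, with Pauli matrices $\tau_x,\tau_y,\tau_z$. We write $\langle\hat X\rangle_\Psi=\langle\Psi|\hat X|\Psi\rangle$, $\boldsymbol\tau=(\tau_x,\tau_y)$ and $\mathbf m=\langle\boldsymbol\tau\rangle_\Psi$.

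Fix $\delta>0$ and vectors $\mathbf n_j\in\mathbb R^2$ with $|\mathbf n_j|\le1$ and $\sum_j\mathbf n_j=0$. Define
\begin{align}
\hat E_j(\mathbf m)&=\frac1N\left[1+\lambda(\mathbf m)\,\mathbf n_j\cdot(\boldsymbol\tau-\mathbf m)\right],\nonumber\\
\lambda(\mathbf m)&=\frac{1}{1+\sqrt{\delta^2+|\mathbf m|^2}}.
\end{align}
Since $\mathbf n_j\cdot(\boldsymbol\tau-\mathbf m)\ge-1-|\mathbf m|$, these operators satisfy
\begin{equation}
\hat E_j\ge0,\qquad\sum_j\hat E_j=1,\qquad\langle\hat E_j\rangle_\Psi=\frac1N.\label{POVM}
\end{equation}
The observables of the model are
\begin{equation}
\Ob_{\hat F}=\sum_j\big\langle\hat F(z_j)\otimes\hat E_j(\mathbf m)\big\rangle_\Psi.\label{newO}
\end{equation}
They have the form (\ref{P}), with the density operator $\rho_j=N\Tr_{\mathbb C^2}[\hat E_j|\Psi\rangle\langle\Psi|]$ attached to the point $z_j$. Thus \textit{the model is positive}, and its energy is bounded below whenever $\hat H(z)$ is.

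Decomposing a density operator by a measurement on its purification is a standard device \cite{HJW}. Here the $\hat E_j$ depend on the state in such a way that the weights stay fixed. This is what makes the model covariant.

\subsubsection{Lie algebra of observables and Galilean invariance}

The bracket $\{\cdot,\cdot\}_*$ is the sum of $N\sum_j\{\cdot,\cdot\}_{z_j}$ and the usual bracket of functions of $\Psi$ \cite{Weinberg}. The latter assigns $\langle[\hat X,\hat Y]\rangle_\Psi/i\hbar$ to the pair $\langle\hat X\rangle_\Psi$, $\langle\hat Y\rangle_\Psi$.

By Eq.~(\ref{POVM}), a classical observable is $\Ob_F=N^{-1}\sum_jF(z_j)$. It moves each $z_j$ along the Hamiltonian flow of $F$ and leaves $\Psi$ fixed. A quantum observable is $\Ob_{\hat A}=\langle\hat A\otimes1\rangle_\Psi$. It generates $e^{-i\hat At/\hbar}\otimes1$, which leaves the $z_j$, $\mathbf m$ and the $\hat E_j$ fixed. Differentiating Eq.~(\ref{newO}) along these two flows gives the two relations (\ref{cov}). Thus \textit{the model is covariant}.

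Without interaction, the two sectors obey ordinary classical and quantum mechanics. A coupling of the mediator to $A$ alone leaves the reduced state of $B$ unchanged. Each Galilean generator for translations, rotations or boosts is the sum of a classical and a quantum observable. The model is therefore Galilean invariant whenever $\hat H$ is.

\subsubsection{Equations of motion}

The equations generated by $\Ob_{\hat H}$ are
\begin{align}
\dot z_j&=J\Tr[\rho_j\nabla\hat H(z_j)],\nonumber\\
i\hbar\dot\Psi&=\Big[\sum_j\hat H(z_j)\otimes\hat E_j+1\otimes\mathbf w\cdot\boldsymbol\tau\Big]\Psi,\label{newEq}
\end{align}
where $\mathbf w=\sum_j\langle\hat H(z_j)\otimes\partial\hat E_j/\partial\mathbf m\rangle_\Psi$. In the interaction picture the right sides are locally Lipschitz. The norm of $\Psi$ is conserved, and $\dot z_j$ grows at most linearly with $z_j$. Hence \textit{solutions exist and are unique for all times}. For qubits and smooth couplings, the model is a smooth theory on a manifold of finite dimension.

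\subsubsection{Entanglement and optimality of the bounds}\label{secNewEnt}

Take $n=1$ and $N=4$, with initial points $z_j=(\pm\Delta q,\pm\Delta p)$ and $\mathbf n_j=(\pm1,\pm1)/\sqrt2$, the signs being the same. Let $\Psi=|{+}{+}\rangle\otimes|{\uparrow}\rangle$, where $\tau_z|{\uparrow}\rangle=|{\uparrow}\rangle$. In Appendix \ref{appNew} we show that the loop with $F=q$ and $G=p$ gives
\begin{equation}
\Neg=\lambda_0^2\,\frac{\epsilon^2}{\hbar^2}\,\Delta q\,\Delta p+O(\epsilon^3),\qquad\lambda_0=\frac1{1+\delta}.\label{newN}
\end{equation}
Since $\delta$ can be arbitrarily small, \textit{the constant in Eq.~(\ref{loop1}) is optimal}. For $\Delta q=\Delta p$, the same example attains Eq.~(\ref{corr}) at weak coupling, up to a numerical factor. The appendix also shows that repeated loops produce states arbitrarily close to maximal entanglement.

Now use $\mathbf n_j=(\pm1,0)$, with the sign of $q_j$, during the pulses on $A$, and $\mathbf n_j=(0,\pm1)$, with the sign of $p_j$, during the pulses on $B$. Both signs refer to the initial points. The marginals $\mu_t$ and $\bar\rho_t$ do not involve the $\mathbf n_j$, so they are continuous at the switches. The evolution is therefore still admissible, although it no longer comes from a single Hamiltonian theory. Its negativity is twice that of Eq.~(\ref{newN}). Thus \textit{the constants in Eqs.~(\ref{neg}), (\ref{loop2}) and (\ref{Heis}) are optimal as well}.

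\subsection{Comparison of hybrid theories}\label{secComp}

Table \ref{tab} summarizes the results. The new model has only admissible solutions, so by section \ref{secOld} \textit{none of its states reproduces the qubit predictions of a regular state of either known type}. It differs from the mean-field theory because it generates entanglement.

\begin{table}[t]
\caption{Properties of the hybrid theories. The last column is the limit of $\hbar\Neg/\epsilon^2$ as $\epsilon\to0$, for the loop with $F=q$ and $G=p$. The last row refers to the state used in Eq.~(\ref{newN}).}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Theory & Positive & Covariant & $\hbar\Neg/\epsilon^2$\\
\hline
Mean field & yes & yes & $0$\\
Configuration space & yes\footnote{For the observables that the model defines.} & no & $1$\\
Hilbert/phase space & no & yes & $1$\\
Section \ref{secNew} & yes & yes & $\lambda_0^2\Delta q\Delta p/\hbar$\\
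\end{tabular}
\end{ruledtabular}
\end{table}

The two known types leave the admissible class in different ways. Ensembles on configuration space are not strongly separable \cite{HRS}, so they are not covariant. The Hilbert space model is covariant, as one sees from the commutator of van Hove operators. It must therefore fail to be positive, in line with the indefinite hybrid density found in Ref.~\cite{BGT}. Section \ref{secOld} shows that neither defect can be removed while keeping the predictions for the qubits.

This bears on the proposal of Ref.~\cite{BRU} to fix the phase of $\phi$ so that $\Ob_F=\int|\phi|^2F\,dz$ for all $F$. No regular state has this property. To see this, take $F=\varrho=|\phi|^2$. The integral $\int\bar\phi\{\varrho,\phi\}dz$ equals $\int\varrho\{\bar\phi,\phi\}dz$ by the Leibniz rule. It also equals $\int\varrho\{\phi,\bar\phi\}dz$ by integration by parts, so it vanishes. We are left with
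\begin{equation}
\Ob_\varrho=\int\varrho\,(\varrho-p\cdot\nabla_p\varrho)\,dz=\Big(1+\frac n2\Big)\int\varrho^2\,dz,
\end{equation}
which differs from $\int\varrho^2dz$.

Later versions of the theory impose the phase conditions only along single trajectories, and form general states as mixtures \cite{UBR26,RBU26}. Section \ref{secCorr} applies to any prescription of this kind. If each member of the mixture satisfied (P) and (E) throughout the interaction, a pure product state of $A$ and $B$ would never become entangled.

\section{Discussion}\label{secDisc}

We have derived bounds that hold in every hybrid theory with positive joint probabilities and Ehrenfest relations. They show that a classical mediator can entangle a pure product state only if at least one of three things happens: positivity fails, the Ehrenfest relations fail, or the spread of the mediator cannot be resolved into localized alternatives. The two inequivalent types of Ref.~\cite{BRU} give up positivity and covariance, respectively. The model of section \ref{secNew} keeps both and realizes the third possibility. In that case the entanglement is limited by the spread, and reaching the quantum value requires the Heisenberg relation (\ref{Heis}).

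The new model meets the algebraic criterion of classicality of Refs.~\cite{BRU,RBU26}. Its classical observables form the Poisson algebra and have vanishing brackets with all quantum observables. Their values are true averages, and the distribution can be arbitrarily narrow. Nevertheless, the entanglement is carried by an internal quantum variable that no classical observable reveals. These properties therefore do not exclude a quantum degree of freedom in the mediator. We offer the model as a proof of existence and of optimality, not as a theory of gravity. Like the mean-field theory it is nonlinear, and we make no claim that it satisfies the no-signaling condition of Ref.~\cite{Camalet}, which involves state reduction.

The assumptions set the limits of our results. Condition (P) is stronger than positivity of the two marginals alone, which is the requirement of Ref.~\cite{GT}. Condition (E) excludes intrinsic decoherence and diffusion, so our bounds complement those for completely positive dynamics \cite{OSSW}. The entanglement bounds require a pure initial state of the quantum sector. The factor $e^{2\Lambda}$ makes Eq.~(\ref{corr}) weak at long times or strong coupling, whereas Eq.~(\ref{neg}) has no such factor but involves the spreads during the interaction. Finally, we have treated finitely many classical degrees of freedom and regular potentials. The extension to a classical field remains open.

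\appendix
\section*{Appendices}

\section{The bound on correlations}\label{appCorr}

We prove Eq.~(\ref{corr}). Take the mean-field solution with $z_0=\langle z\rangle_0$ and $\psi_0=\psi^A\otimes\psi^B$, where $\bar\rho_0=|\psi_0\rangle\langle\psi_0|$. Equation (\ref{rigid}) gives $s(t)\le e^{\Lambda(t)}s_0$, and hence
\begin{equation}
\theta_X(t):=\frac1\hbar\int_0^tg_X\,s\,dt'\le\frac{\gamma_X(t)}{\hbar}\,e^{\Lambda(t)}s_0.\label{theta}
\end{equation}
We move to the frame defined by the local unitaries that $\hat V_A(z_t,t)$ and $\hat V_B(z_t,t)$ generate. This does not change the left side of Eq.~(\ref{corr}). In this frame, Eq.~(\ref{Erho}) holds with $\hat V$ replaced by $\hat W_A+\hat W_B$, where $\hat W_X$ is the transform of $\hat V_X(z,t)-\hat V_X(z_t,t)$. These operators are local and satisfy $\int\|\hat W_X\|^2d\mu_t\le\hbar^2\dot\theta_X^2$.

Taking partial traces gives
\begin{equation}
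i\hbar\,\frac{d\bar\rho^X}{dt}=\int d\mu_t\,[\hat W_X,\rho^X(z)].\label{marg}
\end{equation}
Let $r_X^2=1-\langle\psi^X|\bar\rho^X|\psi^X\rangle$. As in Eq.~(\ref{rdot}), we have $d(r_X^2)/dt\le2\dot\theta_Xr_X$. Since $r_X(0)=0$, it follows that $r_X\le\theta_X$.

By Eq.~(\ref{marg}), the operator $\Gamma=\bar\rho-\bar\rho^A\otimes\bar\rho^B$ obeys
\begin{align}
i\hbar\dot\Gamma&=\int d\mu_t\,[\hat W_A,\rho(z)-\rho^A(z)\otimes\bar\rho^B]\nonumber\\
&\quad+\int d\mu_t\,[\hat W_B,\rho(z)-\bar\rho^A\otimes\rho^B(z)].\label{Gamma}
\end{align}
To estimate the right side we use the inequality
\begin{equation}
\|\rho-\rho^A\otimes\omega\|_1^2\le4\left(1-\Tr[(\rho^B)^2\omega]\right),\label{lemma}
\end{equation}
which holds for any states $\rho$ of $AB$ and $\omega$ of $B$. It is enough to prove it for pure $\rho=|\Phi\rangle\langle\Phi|$. Indeed, purifying $\rho$ by enlarging $A$ leaves the right side unchanged and cannot decrease the left side. For pure $\rho$, the Schmidt decomposition gives $\langle\Phi|\rho^A\otimes\omega|\Phi\rangle=\Tr[(\rho^B)^2\omega]$, and the first of Eqs.~(\ref{two}) gives Eq.~(\ref{lemma}).

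Now $\int d\mu_t\,\rho^B(z)^2\ge(\bar\rho^B)^2$, and the largest eigenvalue of $\bar\rho^B$ is at least $1-r_B^2$. Therefore
\begin{align}
\int d\mu_t\,\|\rho(z)-\rho^A(z)\otimes\bar\rho^B\|_1^2&\le4\left(1-\Tr[(\bar\rho^B)^3]\right)\nonumber\\
&\le12\,r_B^2\le12\,\theta_B^2.
\end{align}
The same holds with $A$ and $B$ interchanged. Applying the Cauchy--Schwarz inequality to Eq.~(\ref{Gamma}), we find
\begin{equation}
\|\dot\Gamma\|_1\le4\sqrt3\,(\dot\theta_A\theta_B+\theta_A\dot\theta_B).
\end{equation}
Since $\Gamma(0)=0$, this integrates to $\|\Gamma\|_1\le4\sqrt3\,\theta_A\theta_B$. Together with Eq.~(\ref{theta}), this is Eq.~(\ref{corr}).

\section{The loop in a smooth Hamiltonian theory}\label{appSmooth}

We prove Eq.~(\ref{loop1}). The generators of the pulses are $X=\Ob_{F\sigma_z^A}$ and $Y=\Ob_{G\sigma_z^B}$. By covariance, $\Ob_{\sigma_z^A}$ and $\Ob_{\sigma_z^B}$ have vanishing brackets with $X$, with $Y$ and with each other. Adding constants to $F$ and $G$ therefore does not affect the closed loop, and we may assume $\langle F\rangle_0=\langle G\rangle_0=0$.

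Regard $c=\Ob_{\sigma_+^A\sigma_z^B}$ as a complex function of the state. Covariance gives $\{c,Y\}_*=0$ and $\{c,X\}_*=(2i/\hbar)K$, where $K=\Ob_{F\sigma_+^A\sigma_z^B}$. The loop is a commutator of two smooth flows, so it changes $c$ from zero to
\begin{align}
&\epsilon^2\big(\{\{c,Y\}_*,X\}_*-\{\{c,X\}_*,Y\}_*\big)+O(\epsilon^3)\nonumber\\
&\qquad=-\frac{2i\epsilon^2}{\hbar}\,\kappa+O(\epsilon^3),
\end{align}
where $\kappa=\{K,Y\}_*$ is evaluated in the initial state. By Eq.~(\ref{Nc}), it remains to show that $|\kappa|\le\Delta F\Delta G/\hbar$.

Follow the flow of $Y$ from the initial state for a time $t$. Along it $\bar\rho^A=|+\rangle\langle+|$ is constant. Positivity then forces $\rho(z)=|+\rangle\langle+|\otimes\rho^B(z)$ almost everywhere, so that $K=\langle F\sigma_z^B\rangle$. At $t=0$ we also have $\rho^B(z)=|+\rangle\langle+|$. Hence, for some real $\nu$,
\begin{equation}
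\langle F\sigma_z^B\rangle=\kappa t+O(t^2),\qquad\langle G\sigma_y^B\rangle=\nu t+O(t^2).
\end{equation}
The first of Eqs.~(\ref{xic}) gives $\xi=1-\nu t^2/\hbar+O(t^3)$.

Let $\mathbf b(z)$ be the Bloch vector of $\rho^B(z)$. From $|\mathbf b|\le1$ we get $\int(b_z^2+b_y^2)\,d\mu_t\le1-\xi^2$. Take any numbers $D_F>\Delta F$ and $D_G>\Delta G$. For small $t$ we have $\langle F^2\rangle\le D_F^2$ and $\langle G^2\rangle\le D_G^2$, so the Cauchy--Schwarz inequality gives
\begin{equation}
\frac{\langle F\sigma_z^B\rangle^2}{D_F^2}+\frac{\langle G\sigma_y^B\rangle^2}{D_G^2}\le1-\xi^2.
\end{equation}
Dividing by $t^2$ and letting $t\to0$, we obtain
\begin{equation}
\frac{\kappa^2}{D_F^2}\le\frac{2\nu}{\hbar}-\frac{\nu^2}{D_G^2}\le\frac{D_G^2}{\hbar^2}.
\end{equation}
The result follows on letting $D_F\to\Delta F$ and $D_G\to\Delta G$.

\section{The loop in Hilbert space and on configuration space}\label{appOld}

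We prove Eq.~(\ref{PB}). Let $\phi_{ab}$ be the normalized final wavefunction of the mediator in branch $(a,b)$. We first show that, in both models,
\begin{equation}
\phi_{ab}=\phi+ab\,\epsilon^2\zeta+O(\epsilon^3),\qquad
\langle\phi|\zeta\rangle=\frac i\hbar\,\Ob_{\{F,G\}},\label{branch}
\end{equation}
where the remainder is measured in the $L^2$ norm.

In the Hilbert space model, the operators $\hat\Ob_F$, $\hat\Ob_G$ and their unitary groups preserve the Schwartz space. We may therefore expand the four exponentials. This gives $\zeta=[\hat\Ob_F,\hat\Ob_G]\phi/\hbar^2=(i/\hbar)\hat\Ob_{\{F,G\}}\phi$, as required.

On configuration space, write $R=\sqrt P$. The flow generated by $F$ is
\begin{equation}
\partial_tS=-F(q,\nabla S),\qquad
\partial_tR=-v\cdot\nabla R-\tfrac12R\,\nabla\cdot v,
\end{equation}
with $v=(\nabla_pF)(q,\nabla S)$. Because $F$ and $G$ have compact support, the method of characteristics gives solutions for small $\epsilon$ that are smooth in $q$ and $\epsilon$. They agree with the initial data outside a compact set. The terms of first order cancel in the loop, and the term of second order is $ab\,\epsilon^2$ times the commutator of the two flows. For $S$, this commutator is
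\begin{align}
&\nabla_pG\cdot\nabla[F(q,\nabla S)]-\nabla_pF\cdot\nabla[G(q,\nabla S)]\nonumber\\
&\qquad=\{F,G\}(q,\nabla S),
\end{align}
since the second derivatives of $S$ cancel. For $R$, it is a real function $R_2$, and conservation of probability gives $\int RR_2\,dq=0$. Hence $\zeta=e^{iS/\hbar}[R_2+(i/\hbar)R\{F,G\}(q,\nabla S)]$, and Eq.~(\ref{branch}) holds.

In both cases the state of the qubits has the matrix elements
\begin{align}
\bar\rho_{ab,a'b'}&=\tfrac14\langle\phi_{a'b'}|\phi_{ab}\rangle\nonumber\\
&=\tfrac14\left[1+i\varphi\,(ab-a'b')\right]+O(\epsilon^3),
\end{align}
with $\varphi=\epsilon^2\Ob_{\{F,G\}}/\hbar$. Up to $O(\epsilon^3)$, this is the state $e^{i\varphi\sigma_z^A\sigma_z^B}|{+}{+}\rangle$. The negativity of two qubits is Lipschitz continuous, so Eq.~(\ref{PB}) follows.

It remains to find the function $f$ used in section \ref{secOld}. Let $\chi_0$ be smooth, with compact support, and equal to one near the origin. Put $f=p_1\chi_0(z/\ell)$. Then $\partial f/\partial p_1=h(z/\ell)$, where $h=\partial(p_1\chi_0)/\partial p_1$ also has compact support and equals one near the origin. As $\ell\to\infty$, dominated convergence gives $\Ob_{h(z/\ell)}\to1$ in both models. Any sufficiently large $\ell$ will therefore do.

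\section{The loop in the positive and covariant model}\label{appNew}

We prove Eq.~(\ref{newN}). Define $\mathbf u=\frac14\sum_jq_j\mathbf n_j$ and $\mathbf v=\frac14\sum_jp_j\mathbf n_j$. Consider the set of states with
\begin{equation}
\sigma_x^A\sigma_x^B\tau_z\,\Psi=\Psi,\qquad\sum_jz_j=0,\label{set}
\end{equation}
which contains the initial state. On this set $\mathbf m=0$ and $\langle\sigma_z^A\rangle_\Psi=\langle\sigma_z^B\rangle_\Psi=0$, because the operators concerned anticommute with $\sigma_x^A\sigma_x^B\tau_z$. Since $\nabla\lambda(0)=0$, we also have $\mathbf w=0$ during each pulse. For the pulses $\pm\epsilon q\sigma_z^A$, Eqs.~(\ref{newEq}) then reduce to $\dot q_j=0$ and
\begin{align}
i\hbar\dot\Psi&=\pm\epsilon\lambda_0\,\sigma_z^A\,\mathbf u\cdot\boldsymbol\tau\,\Psi,\nonumber\\
\dot p_j&=\mp\epsilon\lambda_0\,\mathbf n_j\cdot\langle\sigma_z^A\boldsymbol\tau\rangle_\Psi.\label{redA}
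\end{align}
For the pulses $\pm\epsilon p\sigma_z^B$, they reduce to $\dot p_j=0$ and
\begin{align}
i\hbar\dot\Psi&=\pm\epsilon\lambda_0\,\sigma_z^B\,\mathbf v\cdot\boldsymbol\tau\,\Psi,\nonumber\\
\dot q_j&=\pm\epsilon\lambda_0\,\mathbf n_j\cdot\langle\sigma_z^B\boldsymbol\tau\rangle_\Psi.\label{redB}
\end{align}
These reduced equations preserve the conditions (\ref{set}). By uniqueness, they give the exact solution.

The averages $\langle\sigma_z^X\boldsymbol\tau\rangle_\Psi$ vanish initially and remain $O(\epsilon)$. The points therefore move by $O(\epsilon^2)$, and freezing $\mathbf u$ and $\mathbf v$ at their initial values changes $\Psi$ by $O(\epsilon^3)$. Initially $\mathbf u=(\Delta q/\sqrt2,0)$ and $\mathbf v=(0,\Delta p/\sqrt2)$. With $\alpha=\epsilon\lambda_0|\mathbf u|/\hbar$ and $\beta=\epsilon\lambda_0|\mathbf v|/\hbar$, the frozen evolution is
\begin{align}
U&=e^{i\beta\sigma_z^B\tau_y}\,e^{i\alpha\sigma_z^A\tau_x}\,e^{-i\beta\sigma_z^B\tau_y}\,e^{-i\alpha\sigma_z^A\tau_x}\nonumber\\
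&=1+2i\alpha\beta\,\sigma_z^A\sigma_z^B\tau_z+O\big((\alpha+\beta)^3\big).
\end{align}
Since $\tau_z|{\uparrow}\rangle=|{\uparrow}\rangle$, we obtain $\Neg=2\alpha\beta+O(\epsilon^3)$, which is Eq.~(\ref{newN}).

For the switched vectors $\mathbf n_j$ of section \ref{secNewEnt} the argument is the same, with $\mathbf u=(\Delta q,0)$ during the pulses on $A$ and $\mathbf v=(0,\Delta p)$ during the pulses on $B$. This doubles $\alpha\beta$.

Finally, return to fixed $\mathbf n_j$ and repeat the loop $M$ times, with $\alpha=\beta$ and $2M\alpha^2=\pi/4$. Then $U^M=e^{i\pi\sigma_z^A\sigma_z^B\tau_z/4}+O(M^{-1/2})$. At fixed $M$, let $\Delta q=\Delta p\to\infty$, so that $\epsilon\to0$. By Eqs.~(\ref{redA}) and (\ref{redB}), the points move by $O(M\epsilon)$, and the error made by freezing them is $O(M^2\epsilon^2/\hbar)\to0$. Taking $M$ large, the negativity comes arbitrarily close to its maximum value $1/2$.

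\end{document}
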